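\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{The Smoothed Complexity of the Support Vector Machine Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regularization path of the linear soft-margin support vector machine. The path is piecewise linear. Its number of breakpoints is observed to be linear in the number $n$ of training points, but it is exponential in the worst case. We resolve this discrepancy in the model of smoothed analysis, where arbitrary points in the unit ball with arbitrary labels are perturbed by Gaussian noise of standard deviation $\sigma$.
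First, we show that the entire path has $O\bigl(\frac n\sigma\log\frac n\sigma\bigr)$ breakpoints in expectation, independently of the dimension. The proof adapts an idea from information design in congestion games: a parametric solution with exponentially many supports can be controlled on a geometric grid by its scaling and monotonicity properties.
Second, we show that the exponent of $\sigma$ is optimal. Already $O(\log\frac1\sigma)$ points can produce $1/\sigma$ breakpoints, up to polylogarithmic factors.
Finally, we give planar instances with about $n\cdot\min\{n,\sigma^{-1/2}\}$ breakpoints, so the dependence on $n$ and $1/\sigma$ cannot be made additive.
\end{abstract}

\section{Introduction}

The support vector machine (SVM) of Cortes and Vapnik~\cite{CV95} is one of the standard methods for binary classification. Given $n$ labeled points in $\R^d$, it selects a hyperplane by trading off the width of the margin against the total violation of the margin. The trade-off is governed by a parameter $C>0$, and a good value of $C$ is rarely known in advance. Hastie, Rosset, Tibshirani, and Zhu~\cite{HRTZ04} showed that the solution is piecewise linear in $C$. Their algorithm computes the solutions for \emph{all} values of $C$ by moving from one breakpoint to the next.

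The running time of this approach is determined by the number of breakpoints. In the experiments of~\cite{HRTZ04} it is a small multiple of $n$, and linear growth became a common assumption for regularization paths; see also~\cite{RZ07}. G\"artner, Jaggi, and Maria~\cite{GJM12} refuted the assumption in the worst case by an instance with $\Omega(2^{n/2})$ breakpoints. A small example indicates where the difficulty lies.

\begin{example}
Consider the points $1$ and $3$ with label $+1$ and the points $-1$ and $-3$ with label $-1$. By symmetry, the intercept $0$ is optimal, and the slope $w$ minimizes $\frac12w^2+2C(1-w)_++2C(1-3w)_+$. We obtain $w=8C$ for $C\le\frac1{24}$, then $w=\frac13$ up to $C=\frac16$, then $w=2C$ up to $C=\frac12$, and $w=1$ afterwards. The strip $\{x:|wx|<1\}$ shrinks as $C$ grows, and a point that has left it never returns.

In higher dimensions the strip still becomes narrower, but it also turns. It can therefore sweep over the same point many times. \hfill$\blacksquare$
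\end{example}

Smoothed analysis~\cite{ST04} is the standard way to test whether such worst-case behavior is fragile. An adversary chooses the labels and $n$ points in the unit ball, and every coordinate is then perturbed by Gaussian noise of standard deviation $\sigma$. Li and Singer~\cite{LS18} carried out such an analysis for the Lasso and named the SVM path as a further target. Is the expected number of breakpoints of the SVM path polynomial, and is it even close to linear?

\paragraph{Contribution.}
We answer both questions in the affirmative. After a formal description of the problem in Section~\ref{sec:prelim}, we derive structural properties of the path in Section~\ref{sec:structure}. In Section~\ref{sec:upper}, we show that the expected number of breakpoints over all $C\in(0,\infty)$ is
\[
O\Bigl(\frac n\sigma\log\frac n\sigma\Bigr)
\]
(Theorem~\ref{thm:upper}). The bound holds for the usual SVM with an unpenalized intercept and for all labels, and it does not depend on $d$. For Gaussian classes with bounded signal-to-noise ratio it becomes $O(n\log n)$ (Corollary~\ref{cor:mixture}).

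In Section~\ref{sec:lower}, we show that neither exponent can be lowered. No bound of the form $\mathrm{poly}(n,d)\,\sigma^{-c}$ with $c<1$ holds (Theorem~\ref{thm:fold}). Moreover, even in the plane, a constant fraction of the points can cross the margin about $\min\{n,\sigma^{-1/2}\}$ times each (Theorem~\ref{thm:plane}). We do not know whether the product $n/\sigma$ is attained when both factors are large, or whether the logarithm is needed. Our results concern noise in the feature space, and they do not cover nonlinear kernels applied to perturbed inputs.

Our starting point is the approach of Griesbach, Hoefer, Klimm, and Koglin~\cite{GHKK23} to signaling in congestion games with unknown demand. There, the equilibrium solves a linear system on each support, and exponentially many supports may occur. They rescale the system so that the parameter acts as a single virtual demand, and deduce that the cost is monotone. This allows them to replace the enumeration of supports by a geometric grid, which they truncate with a determinant bound. We use the same scheme for counting rather than for approximation. The parameter $C$ takes the role of the demand. On every support, the normal vector $w$ is the orthogonal sum of a constant part and a part proportional to $C$. Hence $\|w\|$ and $\|w\|/C$ are monotone, and one step of a geometric grid can turn the hyperplane only slightly, however many supports it passes. We truncate the grid with a probabilistic estimate that leaves only $O(\log\frac n\sigma)$ scales.

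It remains to turn slow rotation into few crossings. A point outside the margin has no influence on the solution, so its noise can be revealed last. A point that violates the margin, in contrast, pulls on the hyperplane with full weight. We handle such points with two further arguments. We resample them in pairs while keeping their total pull fixed (Lemma~\ref{lem:near}), and we show that the bias caused by their influence never drives a point into the margin (Lemma~\ref{lem:speed}).

\paragraph{Related Work.}
To the best of our knowledge, no polynomial bound on the smoothed or average-case complexity of the exact SVM path was known when the dimension is part of the input. Giesen, Jaggi, and Laue~\cite{GJL10} showed that \emph{approximate} paths with few pieces exist. For the Lasso, Mairal and Yu~\cite{MY12} proved an exponential worst-case bound and constructed approximate paths on a geometric grid. For $n\ge d$ and noise of variance $\sigma^2/n$, Li and Singer~\cite{LS18} bounded the length of the Lasso path by $O(n^{1.1}(d/(\delta\sigma))^6)$ with probability $1-\delta$. Sharma~\cite[Theorem~5.9]{S26} recently obtained $O(nd^{5/2}\sigma^{-2}\log(nd/\sigma))$ in expectation by counting the entries of coordinates into the support. These results do not apply to the SVM.

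Several of our tools have a history. Revealing the noise of one item last is a standard device in smoothed analysis; see, e.g.,~\cite{BV03,LS18}. Reading the dimension of a face off Stein's identity~\cite{S81} is familiar from work on degrees of freedom~\cite{ZHT07}. Our first lower bound uses repeated folding in the spirit of Ben-Tal and Nemirovski~\cite{BN01}, whose construction was used for smoothed lower bounds on the simplex method by Huiberts, Lee, and Zhang~\cite{HLZ23}. Bach and Huiberts~\cite{BH25} gave a simplex method whose smoothed complexity grows only like $\sigma^{-1/2}$. By Theorem~\ref{thm:fold}, the SVM path admits no such bound.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Support Vector Machines.}
There are points $x_1,\dots,x_n\in\R^d$ with labels $y_1,\dots,y_n\in\{-1,+1\}$, and both labels occur. For $w\in\R^d$ and $b\in\R$, the \emph{margin} of point $i$ is $m_i=y_i(x_i\cdot w+b)$. For $C>0$, the SVM solves
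\begin{equation}\label{eq:svm}
\min_{w,b}\ \tfrac12\|w\|^2+C\sum_{i=1}^n(1-m_i)_+ ,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. The Karush-Kuhn-Tucker conditions read as follows.

\begin{proposition}\label{prop:kkt}
A pair $(w,b)$ is optimal if and only if there are weights $a\in[0,1]^n$ with
\begin{equation}\label{eq:kkt}
w=C\sum_i a_iy_ix_i,\qquad \sum_i a_iy_i=0,
\end{equation}
such that every point $i$ satisfies
\begin{equation}
a_i>0\ \Rightarrow\ m_i\le1,\qquad a_i<1\ \Rightarrow\ m_i\ge1. \tag{$M_i$}
\end{equation}
These weights are the optimal dual solutions, so they are the same for all optimal pairs.
\end{proposition}

In particular, the optimum satisfies
\begin{equation}\label{eq:norm}
\|w\|^2=C\sum_i a_im_i\le Cn .
\end{equation}

\paragraph{Frozen Points.}
To \emph{freeze} point $j$ at $c\in\{0,1\}$ means to replace $(1-m_j)_+$ in~\eqref{eq:svm} by $c(1-m_j)$. Proposition~\ref{prop:kkt} remains valid when $(M_j)$ is replaced by $a_j=c$ for each frozen point. We only consider frozen problems for which some $a\in[0,1]^n$ with $\sum_i a_iy_i=0$ takes the prescribed values. This is always the case if a single point is frozen.

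In~\eqref{eq:svm} and in each such frozen problem, minimizing over $b$ leaves an objective $\frac12\|w\|^2+C\,G(w)$ with a finite convex function $G$. Thus, the optimal $w=w(C)$ is unique and continuous in $C$. If it vanishes for one value of $C$, then $0$ minimizes $G$, and it vanishes for all $C$.

\paragraph{Smoothed Instances and Breakpoints.}
In a \emph{$\sigma$-smoothed instance}, the labels are fixed and $x_i=\bar x_i+\sigma\xi_i$. Here $\sigma\in(0,1]$, the centers satisfy $\|\bar x_i\|\le1$, and the $\xi_i$ are independent standard Gaussian vectors. Almost surely, any $d+1$ or fewer points are affinely independent, and no pair $(w,b)$ with $w\ne0$ gives margin $1$ to $d+2$ points. For the latter, note that $d+1$ of them determine $(w,b)$. We assume both properties throughout.

If $w\equiv0$, the path is trivial and we set $K=0$. Otherwise, the weights $a(C)$ are unique: they are fixed by $(M_i)$ when $m_i\neq1$, and then by~\eqref{eq:kkt} and affine independence when $m_i=1$. As unique optima of the dual over a compact set, they are continuous in $C$. The \emph{support} at $C$ is the partition of the points according to whether $a_i=0$, $0<a_i<1$, or $a_i=1$. For a fixed support, the optimality conditions are linear in $(C,Ca,w,b)$. Hence each support occupies an interval, on which $w$ and $Ca$ are affine. A \emph{breakpoint} is a value of $C$ at which the support is not locally constant, and $K$ denotes the number of breakpoints.

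\section{Structural Properties}
\label{sec:structure}

A \emph{basis} is a partition $B=(E,L,R)$ of the points such that $k=|E|$ satisfies $1\le k\le d+1$. Its \emph{basic solution} at $C$ is the solution $(w,b,a)$ of~\eqref{eq:kkt} with $m_j=1$ on $E$, $a_j=1$ on $L$, and $a_j=0$ on $R$. No inequalities are imposed. Let $x_E$ and $y_E$ be the averages of the points and of the labels in $E$, and put
\[
p_j=y_j(x_j-x_E),\qquad s=\sum_{j\in L}p_j,\qquad D=\sum_{j\in L}y_j .
\]
Let $Q$ be the orthogonal projection onto the orthogonal complement of $\mathrm{span}\{x_j-x_E:j\in E\}$. By affine independence, this span contains a unique vector $w_0$ with $(x_j-x_E)\cdot w_0=y_j-y_E$ for all $j\in E$. A dot denotes the derivative $C\,\mathrm d/\mathrm dC$.

\begin{lemma}\label{lem:basic}
The basic solution is unique, and $w$, $b$, and $Ca$ are affine in $C$. The vectors $w$ and $a$ depend on the points only through $s$ and $(x_j-x_E)_{j\in E}$. With $q=CQs$, we have
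\begin{equation}\label{eq:basic}
w=q+w_0=C\Bigl(s+\sum_{j\in E}a_jp_j\Bigr),\qquad m_j=p_j\cdot w+y_jy_E,\qquad \dot m_j=p_j\cdot q .
\end{equation}
If $w\neq0$, then $\dot w=q=\gamma w+q^\perp$, where $\gamma=\|q\|^2/\|w\|^2\in[0,1]$, $q^\perp\cdot w=0$, and $\|q^\perp\|\le\|w\|/2$.
\end{lemma}

\begin{proof}
The equations $m_j=1$ on $E$ are equivalent to $b=y_E-x_E\cdot w$ and $(I-Q)w=w_0$. Equations~\eqref{eq:kkt} are equivalent to $w=C(s+\sum_{j\in E}a_jp_j)$ and $\sum_{j\in E}a_jy_j=-D$. Applying $Q$ gives $Qw=CQs$. By affine independence, the remaining equations determine the weights on $E$. This proves everything up to~\eqref{eq:basic}. Since $q\cdot w_0=0$, we have $q\cdot w=\|q\|^2$ and $\|w\|^2=\|q\|^2+\|w_0\|^2$. Therefore $\|q^\perp\|=\|q\|\,\|w_0\|/\|w\|\le\|w\|/2$.
\end{proof}

Thus $\|w\|$ is non-decreasing, $\|w\|/C$ is non-increasing, and $w$ turns by at most half a radian per unit of $\ln C$.

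We call $B$ \emph{$i$-feasible} at $C$ if $i\notin E$ and the basic solution satisfies $w\ne0$, $a\in[0,1]^n$, and $(M_j)$ for all $j\ne i$. It is then optimal for the problem in which $i$ is frozen at $a_i$. We call $B$ \emph{turning} at $C$ if $q\ne0$, $w_0\ne0$, and $\|w\|^2\le2Cn$. Let $F(B,i,C)$ be the event that $B$ is both $i$-feasible and turning at $C$.

The intercept need not be unique, so we record its structure. Freeze point $i$ and fix $w$. The loss is convex and piecewise linear in $b$. Its slope starts at an integer that does not depend on $w$, and it increases by one at each kink $y_j-x_j\cdot w$ with $j\ne i$. Consequently:
\begin{itemize}
\item[$(*)$] The optimal intercepts form the interval between two consecutive order statistics of the kinks, whose ranks do not depend on $w$. One endpoint may be infinite.
\end{itemize}

Next, we charge the breakpoints to moments at which a margin \emph{decreases} through~$1$. A \emph{descent} is a triple $(i,B,C_0)$ with $L\ne\{i\}$ such that the basic solution has $m_i=1$ and $\dot m_i<0$ at $C_0$, and $F(B,i,C)$ holds for all $C$ in a one-sided neighborhood of $C_0$. Since $m_i$ is affine in $C$, each pair $(i,B)$ belongs to at most one descent. Let $Z$ be the number of descents.

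\begin{lemma}\label{lem:descent}
We have $K\le2Z+4n$.
\end{lemma}

\begin{proof}
We may assume $w\not\equiv0$. For $c\in\{0,1\}$, the set $T_{i,c}=\{C:a_i(C)=c\}$ is closed in $(0,\infty)$ and a finite union of intervals. Every breakpoint is an endpoint of a component of one of these $2n$ sets. All but at most one component of $T_{i,0}$ have a right endpoint in $(0,\infty)$, and all but at most one component of $T_{i,1}$ have a left endpoint there. It suffices to find, for each such endpoint $C_0$, a descent $(i,B,C_0)$ with $a_i=c$.

Freeze $i$ at $c$. The frozen problem has the same $w\neq0$ as the SVM at $C_0$, so its $w$ never vanishes. By Proposition~\ref{prop:kkt} and the uniqueness of the weights, $C\in T_{i,c}$ holds if and only if some optimal pair of the frozen problem has $m_i\ge1$ (for $c=0$) or $m_i\le1$ (for $c=1$). Let $b(C)$ be the endpoint in $(*)$ that is more favorable for this inequality. It is finite, as otherwise $T_{i,c}=(0,\infty)$. Being an order statistic, it is continuous in $C$. For this intercept, $m_i<1$ just after $C_0$ if $c=0$, and $m_i>1$ just before $C_0$ if $c=1$. In both cases $m_i=1$ at $C_0$.

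For each $C$, the set $E=\{j\ne i:m_j=1\}$ is non-empty because $b(C)$ is a kink, and it has at most $d+1$ elements. Hence $(w(C),b(C))$ is the basic solution of an $i$-feasible basis with $a_i=c$. Some basis $B$ occurs for a sequence of values that approach $C_0$ from the side just described. The inequalities defining $i$-feasibility are affine in $C$, so $B$ is $i$-feasible on a one-sided neighborhood of $C_0$. Its basic solution at $C_0$ solves the SVM and has $m_i=1$ and $\dot m_i<0$.

The remaining properties follow from $\dot m_i=p_i\cdot q<0$. Clearly $q\ne0$. If $w_0=0$, then $\dot m_i=p_i\cdot w=1-y_iy_E\ge0$. If $L=\{i\}$, then $\dot m_i=s\cdot q=\|q\|^2/C\ge0$. So both cases are excluded. Finally, $\|w\|^2\le2Cn$ holds near $C_0$ by~\eqref{eq:norm}.
\end{proof}

\section{A Nearly Linear Upper Bound}
\label{sec:upper}

We first outline the argument. We inspect the path on a geometric grid with ratio $1+h$. A descent is visible at an adjacent grid point as a point that is close to the margin and moves fast enough to cross it within one step. Lemma~\ref{lem:speed} shows that such a point is typically within distance $O(h)$ of the margin. Lemma~\ref{lem:near} shows that $O(nh/\sigma)$ points are this close in expectation. Lemma~\ref{lem:window} shows that only $O(\frac1h\log\frac n\sigma)$ grid points matter.

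\begin{theorem}\label{thm:upper}
Every $\sigma$-smoothed instance with $n$ points, in any dimension, satisfies
\[
\Ex[K]\le4n+\frac{256\,n}{\sigma}\Bigl(3+\ln\frac{18n^8}{\sigma^2}\Bigr)=O\Bigl(\frac n\sigma\log\frac n\sigma\Bigr).
\]
\end{theorem}

In the three lemmas, $C$ is fixed. We write $N(C)=\sum_i\sum_B\P[F(B,i,C)]$.

\begin{lemma}\label{lem:window}
We have $N(C)\le4n\,\Phi(C)$, where $\Phi(C)=\min\bigl\{1,\ 2n^2Cd,\ 3n^3/(\sigma\sqrt{Cd})\bigr\}$.
\end{lemma}

\begin{proof}
Fix $i$. We show that almost surely at most four bases are $i$-feasible, and that the probability that one of them is turning is at most $\Phi(C)$.

\medskip\noindent\textbf{Number of Bases.}
Almost surely, every basic solution with $w\ne0$ has $m_j\ne1$ for all $j\notin E$. To see this, fix all points except $x_j$. If $j\in R$ or $Q=0$, then $w$ does not depend on $x_j$, and $m_j$ is affine in $x_j$ with gradient $y_jw$. Otherwise, $m_j$ is a polynomial in $x_j$ with non-zero quadratic part $C\|Qx_j\|^2$.

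An $i$-feasible basis is therefore determined by $a_i\in\{0,1\}$ and $(w,b)$. Given $a_i$, the vector $w$ is unique. The intercept is both optimal and a kink, so $(*)$ leaves at most two choices.

\medskip\noindent\textbf{Small $C$.}
Let $X=\max_j\|x_j\|$, so that $\Ex[X^2]\le n(1+\sigma^2d)\le2nd$. If $w_0\ne0$, then $E$ contains points $j,j'$ with different labels. For an $i$-feasible basis this gives $2=|(x_j-x_{j'})\cdot w|\le2X\cdot CnX$. By Markov's inequality, this has probability at most $2n^2Cd$.

\medskip\noindent\textbf{Large $C$.}
Let $\delta=\sqrt{2n/C}$. A turning basis has $Q\ne0$, $L\ne\emptyset$, and $\|w/C\|\le\delta$. If it is $i$-feasible, then its basic solution is optimal for one of $n$ frozen problems. Either $j=i\in L$ is frozen at $1$, or $i$ is frozen at $0$ and some $j\in L$ is frozen at $1$.

Fix one of these problems and all points except $x_j$, and consider its solution $v=w/C$ as a function of $z=y_jx_j$. The objective has the form $\frac12\|w\|^2-Cz\cdot w+C\tilde G(w)$, where $\tilde G$ is convex and does not depend on $z$. So $w$ is a proximal map evaluated at $Cz$, and $v$ is monotone and $1$-Lipschitz in $z$. Its Jacobian $J_v$ exists almost everywhere and has a positive semidefinite symmetric part. On the set where a given basis as above is optimal, $v=Qs+w_0/C$, and hence $J_v=Q$ almost everywhere on that set. If $Q\ne0$, then $d=\tr Q+k-1\le n\tr Q$.

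Let $\psi(v)=v/\sqrt{\delta^2+\|v\|^2}$. Its Jacobian $J_\psi$ is symmetric and positive definite, with eigenvalues at least $1/(3\delta)$ when $\|v\|\le\delta$. Thus the divergence $\tr(J_\psi J_v)$ of $\psi\circ v$ is non-negative, and it is at least $d/(3n\delta)$ on the event in question. Gaussian integration by parts and $\|\psi\|\le1$ give
\[
\Ex\bigl[\operatorname{div}(\psi\circ v)\bigr]=\sigma^{-2}\,\Ex\bigl[(z-\Ex[z])\cdot\psi(v)\bigr]\le\sqrt d/\sigma .
\]
So the event has probability at most $3n\delta/(\sigma\sqrt d)$. Summing over the $n$ problems and using $\sqrt{2n}\le n$ finishes the proof.
\end{proof}

The distance of $x_i$ from its margin hyperplane is $|m_i-1|/\|w\|$. We now bound the number of points for which it is small.

\begin{lemma}\label{lem:near}
For every $\eps>0$,
\[
\sum_i\ \sum_{B:\,L\ne\{i\}}\P\bigl[F(B,i,C),\ |m_i-1|\le\eps\|w\|\bigr]\ \le\ \frac{4\eps}{\sigma}N(C)+\frac{4n3^n\eps^2}{\sigma^2}.
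\]
\end{lemma}

\begin{proof}
Fix $B$. Write $F_i=F(B,i,C)$, and let $P_i$ be the probability on the left. If $i\in R$, then $F_i$, $w$, and $b$ do not depend on $x_i$. Given the other points, $m_i$ is Gaussian with variance $\sigma^2\|w\|^2$. Hence $P_i\le(\eps/\sigma)\P[F_i]$.

Now let $i$ and $j$ be distinct elements of $L$. Let $H$ be the event that $B$ is turning, $a\in[0,1]^n$, and $(M_l)$ holds for all $l\notin\{i,j\}$. Condition on $y_ix_i+y_jx_j$ and on all other points. This fixes $H$, $w$, $b$, and $m_i+m_j$, while $m_i$ remains Gaussian with variance $\sigma^2\|w\|^2/2$. On $H$, the conditional probability of $|m_i-1|\le\eps\|w\|$ is therefore at most $2\eps/\sigma$. Since $F_i$ is the event that $H$ holds and $m_j\le1$, we obtain
\[
P_i\le\frac{2\eps}{\sigma}\,\P\bigl[H,\ m_i+m_j\le2+\eps\|w\|\bigr].
\]
The event on the right leaves three possibilities. If $m_j\le1$, then $F_i$ holds. If $m_i\le1$, then $F_j$ holds. Otherwise $1<m_i\le1+\eps\|w\|$, which has probability at most $2\eps/\sigma$. Thus,
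\[
P_i\le\frac{2\eps}{\sigma}\Bigl(\P[F_i]+\P[F_j]+\frac{2\eps}{\sigma}\Bigr).
\]
We apply this with $j$ the successor of $i$ in a cyclic order of $L$, and sum over all $i$ and over the at most $3^n$ bases.
\end{proof}

The next lemma bounds the speed at which a margin can decrease. The direct estimate $|\dot m_i|\le\|p_i\|\,\|w\|$ would introduce a factor $\sigma\sqrt d$. We avoid it by computing the dependence between $p_i$ and $q$ exactly.

\begin{lemma}\label{lem:speed}
For every basis $B$ and $i\notin E$, there is a standard Gaussian variable $g$ that is independent of $\bigl(\mathbf 1_{F(B,i,C)},m_i,\|w\|\bigr)$ such that, on the event $F(B,i,C)$,
\[
-\dot m_i\le|m_i-1|+(3+|g|)\,\|w\| .
\]
\end{lemma}

\begin{proof}
We may assume $L\ne\emptyset$, since otherwise $q=0$ and the event is empty. Let $\mathcal F$ be generated by $s$ and the differences $(x_j-x_E)_{j\in E}$. By Lemma~\ref{lem:basic}, it determines $w$, $w_0$, $q$, and $a$. The vectors $(p_j)_{j\notin E}$ are jointly Gaussian and independent of these differences. The covariance of $p_j$ and $p_l$ is $\sigma^2(\mathbf 1_{j=l}+y_jy_l/k)I$. Writing bars for expectations, linear regression on $s$ gives
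\[
p_j=\bar p_j+r_j(s-\bar s)+\zeta_j,\qquad r_j=\frac{\mathbf 1_{j\in L}+y_jD/k}{|L|+D^2/k}.
\]
The residuals $\zeta_j$ are centered, jointly Gaussian, and independent of $\mathcal F$. Their covariances are scalar matrices $\Sigma_{jl}I$ with $\Sigma_{jj}\le2\sigma^2$.

Given $\mathcal F$, the margins are determined by the products $\zeta_j\cdot w$. As $q^\perp\cdot w=0$, these products are independent of $\zeta_i\cdot q^\perp$. (We put $q^\perp=0$ if $w=0$.) So we can write $\zeta_i\cdot q^\perp=\sqrt{\Sigma_{ii}}\,\|q^\perp\|\,g$, where $g$ is standard Gaussian and independent of $\mathcal F$ and the margins. Where the variance vanishes, we draw $g$ separately.

Now assume $F(B,i,C)$, and let $A=\sum_{j\in E}a_j(1-y_jy_E)\ge0$. By~\eqref{eq:basic}, we have $\|w\|^2/C=s\cdot w+A$ and $s\cdot q=\|q\|^2/C=\gamma\|w\|^2/C$. Hence $s\cdot q^\perp=\gamma A$. Substituting into $\dot m_i=\gamma\,p_i\cdot w+p_i\cdot q^\perp$ yields
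\begin{equation}\label{eq:speed}
\dot m_i=\gamma(m_i-1)+\gamma\,(1-y_iy_E+r_iA)+(\bar p_i-r_i\bar s)\cdot q^\perp+\zeta_i\cdot q^\perp .
\end{equation}

We claim that the second term is non-negative. It is invariant under flipping all labels, so let $y_i=+1$. Let $k_\pm$ be the number and $A_\pm\in[0,k_\pm]$ the total weight of the points in $E$ with label $\pm1$. Then
\[
D=A_--A_+,\qquad 1-y_E=\frac{2k_-}{k},\qquad A=\frac2k\,(A_+k_-+A_-k_+).
\]
In particular, $|D|\le k$. The claim is clear if $r_i\ge0$. If $r_i<0$, then $i\in R$ and $D<0$. Using $A_+=A_-+|D|$ and $|L|\ge|D|$, we get
\[
A=\frac2k\,(A_-k+|D|k_-)\le\frac{2k_-}{k}\,(k+|D|),\qquad |r_i|=\frac{|D|}{k|L|+D^2}\le\frac1{k+|D|}.
\]
So $|r_i|A\le1-y_E$, which proves the claim.

Finally, $\|\bar p_i\|\le2$, $\|\bar s\|\le2|L|$, and $|r_i|\le2/|L|$. Since $\|q^\perp\|\le\|w\|/2$ and $\sigma\le1$, the last two terms of~\eqref{eq:speed} are at most $3\|w\|$ and $|g|\,\|w\|$ in absolute value.
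\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $T>1$, and let $Z_T$ be the number of descents with $C_0\in[1/T,T]$. For $h\in(0,\frac12]$, let $\Gamma_h$ be the set of integer powers of $1+h$ in $[1/(2T),2T]$. Let $Y_h$ be the number of triples $(i,B,C)$ with $C\in\Gamma_h$ and $L\ne\{i\}$ such that $F(B,i,C)$ holds and
\begin{equation}\label{eq:grid}
|m_i-1|\le-h\,\dot m_i .
\end{equation}

\medskip\noindent\textbf{Descents Are Visible on the Grid.}
Consider a descent $(i,B,C_0)$ counted by $Z_T$. For all sufficiently small $h$, its one-sided neighborhood contains a point $C\in\Gamma_h$ with $|C-C_0|\le hC$. As $m_i$ is affine, $m_i-1=\dot m_i\,(C-C_0)/C$ at this point, which gives~\eqref{eq:grid}. Distinct descents have distinct pairs $(i,B)$. Hence $Z_T\le\liminf_{h\to0}Y_h$.

\medskip\noindent\textbf{Summation over the Grid.}
By Lemma~\ref{lem:speed} and $h\le\frac12$, the event $F(B,i,C)$ and~\eqref{eq:grid} imply $|m_i-1|\le\eps\|w\|$ with $\eps=2h(3+|g|)$. Since $g$ is independent of the other quantities, we can apply Lemma~\ref{lem:near} for each value of $g$ and integrate. With $\Ex[3+|g|]\le4$ and Lemma~\ref{lem:window}, this gives
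\[
\Ex[Y_h]\le\sum_{C\in\Gamma_h}\Bigl(\frac{128\,nh}{\sigma}\,\Phi(C)+O(h^2)\Bigr),
\]
where the hidden constant depends only on $n$ and $\sigma$. The grid has $O(1/h)$ points for fixed $T$, so the error terms vanish as $h\to0$. The main terms form a Riemann sum. By Fatou's lemma and the substitution $\tau=Cd$,
\[
\Ex[Z_T]\le\frac{128\,n}{\sigma}\int_0^\infty\min\Bigl\{1,\,2n^2\tau,\,\frac{3n^3}{\sigma\sqrt\tau}\Bigr\}\frac{\mathrm d\tau}{\tau}=\frac{128\,n}{\sigma}\Bigl(3+\ln\frac{18n^8}{\sigma^2}\Bigr).
\]
We let $T\to\infty$ and apply Lemma~\ref{lem:descent}.
\end{proof}

In particular, a path-following algorithm that spends polynomial time per breakpoint has polynomial smoothed running time. Scaling all points by a common factor only rescales $C$. Conditioning on the labels and means, we thus obtain an average-case bound.

\begin{corollary}\label{cor:mixture}
Suppose that $n$ labeled points are drawn independently, and that each class is a mixture of Gaussians with identity covariance whose means have norm $O(1)$. Then $\Ex[K]=O(n\log n)$, uniformly in $d$.
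\end{corollary}

\section{Lower Bounds}
\label{sec:lower}

We now show that the exponent of $\sigma$ in Theorem~\ref{thm:upper} is optimal. In our construction, one coordinate of $w$ sweeps an interval, and each further coordinate folds the previous one in half. Folding preserves distances locally, so errors add up along the chain instead of multiplying.

\begin{theorem}\label{thm:fold}
For all sufficiently small $\sigma$, there is a $\sigma$-smoothed instance with $n,d=O(\log\frac1\sigma)$ and
$\Ex[K]=\Omega\bigl(\sigma^{-1}/\log^{11}\frac1\sigma\bigr)$.
\end{theorem}

\begin{proof}
Let $M\ge4$ be an integer. Put $\theta_0=1$ and $\theta_l=2^{-l}/(20M^2)$ for $1\le l\le M$, and let
\[
C_0=(4M)^6,\qquad \rho=\frac{\theta_M}{8M},\qquad \delta=\frac{\rho}{4MC_0}.
\]
Let $\Lambda_{M+1}=0$, and for $1\le l\le M$ define
\[
\Lambda_l=\Bigl(2+\frac2M\Bigr)\Lambda_{l+1}+5\theta_l,\qquad \kappa_l=\Bigl(1+\frac1M\Bigr)(\Lambda_{l+1}+\theta_l).
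\]
Then $\Lambda_l/\theta_l\le5\sum_{j=0}^{M-1}(1+1/M)^j\le9M$, and consequently $\kappa_l\le2^{-l}$.

We use $d=M+2$ coordinates with unit vectors $e_*,e_0,\dots,e_M$, and write $w=(u_*,u_0,\dots,u_M)$. Let $f=e_0-\sum_{l=1}^M\kappa_le_l$, so $\|f\|\le2$. There are $n=2M+4\le3M$ points, with the following centers in the unit ball:
\begin{itemize}
\item two \emph{anchors} at the origin, with label $+1$;
\item for $1\le l\le M$, two \emph{folds} at $\frac12\bigl(e_l\pm(e_{l-1}-\frac12\theta_{l-1}e_*)\bigr)$, with label $+1$;
\item a \emph{pin} at $-e_*$ and a \emph{driver} at $\frac12e_*-f/C_0$, with label $-1$.
\end{itemize}
We show that $K\ge2^{M-3}$ whenever all points are within distance $\delta$ of their centers. By Markov's inequality, this happens with probability at least $1/2$ if $\sigma\le\delta/(3M)=\Theta(2^{-M}M^{-11})$. The theorem follows by choosing the largest such $M$. We only consider values of $C$ with $|C/C_0-1|\le\frac1{2M}$.

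\medskip\noindent\textbf{Optimality Conditions.}
We call $Ca_i$ the multiplier of point $i$. Let $\alpha$ and $tC_0$ be the multipliers of the pin and the driver, and let $2\mu_l^\pm$ be those of the folds. Put $\lambda_l=\mu_l^++\mu_l^-$, $\tau_l=\mu_l^+-\mu_l^-$, and $\lambda_{M+1}=\tau_{M+1}=0$. We write $\approx$ for equality up to an additive error of $\rho$. As $Cn\delta\le\rho$, equation~\eqref{eq:kkt} gives
\begin{equation}\label{eq:stat}
u_*\approx\alpha-\tfrac12tC_0-\tfrac12\sum_{l=1}^M\theta_{l-1}\tau_l,\qquad u_0\approx t+\tau_1,\qquad u_l\approx-t\kappa_l+\lambda_l+\tau_{l+1}\quad(l\ge1).
\end{equation}
The last relation implies $\lambda_l\le\|w\|+3+\lambda_{l+1}$. By~\eqref{eq:norm} and the choice of $C_0$, we get $\sum_l\lambda_l\le M^2(\|w\|+3)\le C/8$. The first relation then gives $|\alpha-\frac12tC_0|\le C/4$.

Thus the folds and the pin have multipliers below $C$, and so they have margin at least $1$. The negative points have total multiplier below $2C$. By~\eqref{eq:kkt}, some anchor has weight below $1$, so $b\ge1-\delta\|w\|$. The margin of the pin now shows $u_*>0$. Hence the driver has margin at most $2\|w\|/C_0-1+2\delta\|w\|<1$, which forces $t=C/C_0$. It follows that $\alpha>0$ and that some anchor has positive weight. We conclude that $|b-1|\le\delta\|w\|$ and $|u_*-2|\le2\delta\|w\|$.

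The margin $m$ of a fold therefore satisfies $2(m-1)=u_l\pm(u_{l-1}-\theta_{l-1})$ up to an error of $5\delta\|w\|\le\rho$. For $1\le l\le M$, we obtain
\begin{equation}\label{eq:fold}
u_l\ge|u_{l-1}-\theta_{l-1}|-\rho,\qquad\quad \mu_l^\pm>0\ \Rightarrow\ u_l\pm(u_{l-1}-\theta_{l-1})\le\rho .
\end{equation}

\medskip\noindent\textbf{Every Level Is Tight.}
We say that level $l$ is \emph{in range} if $u_l\le2\theta_l+2l\rho$. We show by downward induction on $l=M,\dots,1$ that (i) $\lambda_l>0$, and (ii) $\lambda_l\le\Lambda_l$ if level $l$ is in range. Note that
\[
\Lambda_{l+1}+\theta_l\le t\kappa_l\le\Bigl(1+\frac2M\Bigr)(\Lambda_{l+1}+\theta_l).
\]
For (i), suppose $\lambda_l=0$. Since $u_l\ge-\rho$, relation~\eqref{eq:stat} gives $\tau_{l+1}\ge t\kappa_l-2\rho>\Lambda_{l+1}$. This is impossible for $l=M$. For $l<M$, it implies $\mu_{l+1}^+>0$, and hence $u_{l+1}\le\theta_l+2\rho$ by~\eqref{eq:fold}. So level $l+1$ is in range, which contradicts (ii) for $l+1$.

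For (ii), let level $l$ be in range. If $l<M$, then (i) for $l+1$ and~\eqref{eq:fold} give $u_{l+1}\le|u_l-\theta_l|+\rho$, so level $l+1$ is in range as well. In either case $\lambda_{l+1}\le\Lambda_{l+1}$, and~\eqref{eq:stat} yields $\lambda_l\le u_l+t\kappa_l+\Lambda_{l+1}+\rho\le\Lambda_l$.

By (i) and~\eqref{eq:fold}, we have $u_l\approx|u_{l-1}-\theta_{l-1}|$ for all $l\ge1$.

\medskip\noindent\textbf{Counting Breakpoints.}
We claim that $u_0\le1$ at $t=1-\frac1{2M}$ and $u_0\ge1+2\theta_1$ at $t=1+\frac1{2M}$. If the first statement fails, then $\tau_1>\frac1{2M}-\rho>\Lambda_1$, so $\mu_1^+>0$. If the second fails, then $-\tau_1>\frac1{2M}-2\theta_1-\rho>\Lambda_1$, so $\mu_1^->0$. In both cases~\eqref{eq:fold} puts level $1$ in range, which contradicts (ii). Hence $\xi=u_0-1$ sweeps the interval $[0,2\theta_1]$.

On this interval, let $\phi_1(\xi)=\xi$ and $\phi_{l+1}=|\phi_l-\theta_l|$. Then $|u_l-\phi_l(\xi)|\le l\rho$. By induction, $\phi_l$ alternates between $0$ and $2\theta_l$ at the $2^{l-1}+1$ multiples of $2\theta_l$ and is linear in between. Taking $l=M-1$, we find $2^{M-2}+1$ increasing values of $C$ at which $u_{M-1}-\theta_{M-1}$ is alternately above $\rho$ and below $-\rho$. In the first case, \eqref{eq:fold} gives $\mu_M^+=0$. In the second case, it gives $\mu_M^-=0$, and so $\mu_M^+>0$. Each of the $2^{M-2}$ closed intervals between these values contains a breakpoint, and thus $K\ge2^{M-3}$.
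\end{proof}

Theorem~\ref{thm:fold} uses very few points, so it would still be consistent with a bound of order $n+1/\sigma$. Our last result rules this out, e.g., by taking $n=1/\sigma$. For $\sigma$ of order $1/\sqrt{\log n}$, it also matches Theorem~\ref{thm:upper} up to polylogarithmic factors. The proof is given in Appendix~\ref{app:plane}.

\begin{theorem}\label{thm:plane}
There is a constant $c>0$ such that, for all $n\ge16$ and $\sigma\le c/\sqrt{\log n}$, there is a $\sigma$-smoothed instance with $n$ points in the plane and
$\Ex[K]=\Omega\bigl(n\cdot\min\{n,\ \sigma^{-1/2}(\log n)^{-1/4}\}\bigr)$.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{thm:plane}}
\label{app:plane}

\begin{proof}
With probability at least $1/2$, all points are within distance $\delta=\sigma\sqrt{2\ln(2n)}$ of their centers. We assume this event. Let $M$ be the largest integer with $M\le n/4$ and $\delta\le10^{-4}M^{-2}$. If $c$ is small enough, then $M\ge4$. It suffices to show $K\ge nM/1000$.

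Put $\eps=1/(200M)$, $u=\lfloor n/(4M)\rfloor$, and $U=Mu\in[n/8,n/4]$. For $1\le l\le M$, there is a cluster of $u$ negative points centered at $-z_l$, where
\[
z_l=(c_l,\eta_l),\qquad c_l=\frac12-\frac{l}{4M},\qquad \eta_l=\frac{(-1)^l}{2}\ \ (l<M),\qquad \eta_M=\frac{(-1)^M}{4}.
\]
Note that $\sum_{l>j}\eta_l=(-1)^{j+1}/4$ for $j<M$. The remaining points are positive. They are split as evenly as possible between two clusters centered at $(0,\eps)$ and $(0,-\eps)$, each of which has more than $U$ points.

\medskip\noindent\textbf{Basic Estimates.}
Write $w=(w_1,w_2)$, and let $W\le U$ be the total weight of either class. We have $W>0$, since $a=0$ would give $w=0$ and $y_ib\ge1$ for both labels. By~\eqref{eq:kkt}, we have $W/5\le w_1/C\le W$ and $|w_2|/C\le3W/5$. So $w_1>0$ and $\|w\|\le4w_1$. Some positive point has weight above $0$ and some has weight below $1$, so $|b-1|\le(\eps+\delta)\|w\|$. Hence the margin $m$ of a point in the negative cluster $l$ satisfies
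\begin{equation}\label{eq:cluster}
\bigl|(m-1)-(z_l\cdot w-2)\bigr|\le12\eps w_1 .
\end{equation}

Clearly $w_1\to0$ as $C\to0$. We claim that $w_1>6$ for $C>30$. Otherwise $W<1$, so all margins are at least $1$, and $z_l\cdot w\ge2-72\eps>1.9$ for all $l$. But one of $l\in\{M-1,M\}$ has $\eta_lw_2\le0$, and thus $z_l\cdot w\le6c_{M-1}<1.9$.

For $1\le j\le M/2$, we can therefore let $C_j$ be the smallest $C$ with $w_1=2/(c_j-\frac1{8M})$, as this number is below $6$. The values $C_j$ increase with $j$.

\medskip\noindent\textbf{The Hyperplane Oscillates.}
Consider $C=C_j$, and let $\vartheta=w_2/w_1$ and $\chi=(-1)^{j+1}$. By~\eqref{eq:cluster}, the quantity $(m-1)/w_1-\eta_l\vartheta$ is above $\frac1{16M}$ for $l\le j$ and below $-\frac1{16M}$ for $l>j$.

We claim that $\chi\vartheta\ge\frac1{8M}$. Suppose not. Then the clusters $l>j$ with $\chi\eta_l>0$ have margins below $1$ and full weight. The clusters $l\le j$ with $\chi\eta_l<0$ have margins above $1$ and no weight. Therefore,
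\[
\frac{\chi w_2}{C}\ \ge\ u\chi\sum_{l>j}\eta_l-(\eps+2\delta)U\ \ge\ \frac u4-\frac{3u}{200}\ \ge\ \frac u5 .
\]
With $w_1/C\le Mu$, this gives $\chi\vartheta\ge\frac1{5M}$, a contradiction.

By the claim, the clusters $l>j$ with $\chi\eta_l<0$ have full weight. There are at least $\lfloor M/4\rfloor\ge M/8$ of them, so $W\ge n/64$.

\medskip\noindent\textbf{Counting Breakpoints.}
At $C_j$, every margin in the positive cluster at $(0,\chi\eps)$ exceeds every margin in the other positive cluster, because
\[
2\eps\chi w_2-2\delta\|w\|\ge w_1\Bigl(\frac{\eps}{4M}-8\delta\Bigr)>0 .
\]
If a point of the former cluster had positive weight, then all points of the latter would have weight $1$, contradicting $W\le U$. So the latter cluster carries the entire weight $W$. At $C_{j+1}$ the roles are exchanged.

Hence at least $n/64$ points have positive weight at $C_j$ and weight $0$ at $C_{j+1}$. For each of them, the first $C>C_j$ at which its weight is $0$ is a breakpoint in $(C_j,C_{j+1}]$. Just before this breakpoint, its weight is fractional and its margin is $1$. So at most $d+1=3$ points share a breakpoint. Altogether, $K\ge(\lfloor M/2\rfloor-1)\,n/192\ge nM/1000$.
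\end{proof}

\end{document}
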